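# Embedding regular semigroups in factorizable monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every orthodox semigroup embeds in an almost factorizable orthodox semigroup, and that the new band of idempotents can be chosen to satisfy the same identities as the old one. We also extend the McAlister–Lawson description of inverse semigroups by semidirect products to all regular semigroups, preserving finiteness. In particular, every (finite) $E$-solid semigroup embeds in an idempotent separating image of a (finite) semidirect product of a completely regular semigroup by a group. Finally, we answer a question of Dékány, Szendrei and Szittyai on $\lambda$-semidirect products.

## 1. Introduction

Let $S$ be a regular semigroup with set of idempotents $E(S)$. Throughout, $s'$ denotes an inverse of $s$. The *core* $C(S)$ is the subsemigroup generated by $E(S)$. The *self-conjugate core* $K(S)$ is the least subsemigroup containing $E(S)$ and closed under all maps $k\mapsto s'ks$. The *local submonoids* of $S$ are the monoids $eSe$ with $e\in E(S)$. The semigroup $S$ is *orthodox* if $C(S)=E(S)$, *$E$-solid* if $C(S)$ is completely regular, and *locally inverse* if its local submonoids are inverse.

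A monoid is *factorizable* if each element is an idempotent times a unit. A semigroup $R$ is *almost factorizable* if it is an ideal of a factorizable monoid $G\sqcup R$ with group of units $G$. Such an $R$ is regular. Each of its elements is an idempotent times an invertible bitranslation, as the usual definition requires.

### Previous results

Two central theorems on inverse semigroups, due to McAlister, O'Carroll, Chen–Hsieh and Lawson, are the following (see [9]). Both preserve finiteness.

**(I)** Every inverse semigroup is an idempotent separating image of an inverse subsemigroup of a semidirect product of a semilattice by a group.

**(II)** Every inverse semigroup embeds in an almost factorizable inverse semigroup, that is, in an idempotent separating image of such a semidirect product.

Extending them is a long-running programme, surveyed by Szendrei [16]. She notes that this approach "has not been extended to the whole class of regular semigroups". The closest results known to me are these.

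- Szendrei [15] proved (I) for orthodox semigroups, using a band in the variety generated by $E(S)$. An $E$-unitary regular semigroup itself embeds in a semidirect product of a band by a group when its band is regular [14], but not in general (Billhardt [2]).
- Hartmann [6] showed that the almost factorizable orthodox semigroups are the idempotent separating images of semidirect products of bands by groups. In [7] he obtained (II) under restrictions on the band. To my knowledge, (II) has remained open for general orthodox semigroups.
- Trotter [17] extended McAlister's covering theorem to all regular semigroups, without the semidirect product in (I).
- Dékány, Szendrei and Szittyai [5] embedded every $E$-solid *locally inverse* semigroup in a $\lambda$-semidirect product of a completely simple semigroup by an inverse semigroup. This followed work of Billhardt and Szittyai [3] and of Dékány [4].

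### New results

**Theorem A.** *Every regular semigroup $S$ is a subsemigroup of an almost factorizable semigroup $R$ with the following properties.*

1. *If $S$ is finite, then so is the factorizable monoid $G\sqcup R$.*
2. *$SRS=S$ and $C(R)\cap S=K(S)$.*
3. *Every local submonoid of $R$ is isomorphic to one of $S$. Every local submonoid of $C(R)$ is isomorphic to one of $K(S)$.*
4. *If $S$ is $E$-solid, so is $R$. If $S$ is orthodox, so is $R$.*

The substance of the theorem is its control of the core. This control is optimal, since $K(S)\subseteq C(R)$ for every almost factorizable $R\supseteq S$ (Lemma 2.2). We obtain both (I) and (II) for all regular semigroups.

**Corollary.** *For every regular semigroup $S$ there are an idempotent generated regular semigroup $C$ and a group $G$ acting on it, both finite if $S$ is, such that:*

1. *$S$ embeds in an idempotent separating image of $C\rtimes G$;*
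2. *$S$ is an idempotent separating image of a regular subsemigroup of $C\rtimes G$;*
3. *$C$ and $K(S)$ have the same local submonoids up to isomorphism;*
4. *$C$ is completely regular if $S$ is $E$-solid, and is a band if $S$ is orthodox.*

The class of $E$-solid semigroups is closed under homomorphic images and regular subsemigroups. So either of (1) and (2), with $C$ completely regular, characterizes this class. In the orthodox case, every finite orthodox semigroup has a finite $E$-unitary cover inside a finite semidirect product of a band by a group.

**Theorem B.** *Every orthodox semigroup $S$ embeds in an almost factorizable orthodox semigroup whose band generates the same variety as $E(S)$.*

Szendrei's theorem [15] follows from Theorem B by the proof of the Corollary.

Say that a variety $\mathbf V$ of completely simple semigroups has the *embedding property* if the following holds. Whenever $S$ is $E$-solid and locally inverse, and $\rho$ is an inverse semigroup congruence with idempotent classes in $\mathbf V$, the extension $(S,\rho)$ embeds in a $\lambda$-semidirect product of a member of $\mathbf V$ by $S/\rho$. The concluding problem of [5] asks which varieties have this property. Write $\mathcal M(G;P)$ for a Rees matrix semigroup.

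**Theorem C.** *If $\mathbf V$ does not contain all rectangular bands, it has the embedding property. Otherwise it has the property if and only if it satisfies:*

> $(*)$ *For every group $G$ and every family of matrices $P_v$ with $\mathcal M(G;P_v)\in\mathbf V$, there are a group $H\ge G$ and a matrix $P$ over $H$, with diagonal blocks $P_v$, such that $\mathcal M(H;P)\in\mathbf V$.*

*The property holds for the variety of all completely simple semigroups with subgroups in a given group variety, and for every variety of central completely simple semigroups. It fails for a variety generated by a semigroup of order $32$.*

All three proofs fill in a sandwich matrix. This technique is inspired by McAlister's Rees matrix covers [11] and Lawson's enlargements [10]. The use of premorphisms goes back to McAlister and Reilly [12].

## 2. Preliminaries

Write $S^1$ for $S$ with a new identity adjoined. We use the following standard facts.

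- Green's relations $\mathcal R,\mathcal L$ restrict to regular subsemigroups.
- Idempotents lift along surjective homomorphisms of regular semigroups.
- In an orthodox semigroup, $t's'$ is an inverse of $st$, and $K(S)=E(S)$.

Theorem A also uses two published theorems.

**Hall–Trotter** (see [16, §2] and [5, §2]). *If $S$ is $E$-solid and $\gamma$ is its least inverse semigroup congruence, then the idempotent $\gamma$-classes are completely simple and their union is $K(S)$.*

**Auinger–Bitterlich–Otto** [1]. *Every finite inverse monoid is an idempotent separating image of a finite $F$-inverse monoid.* Here *$F$-inverse* means that every class of the least group congruence has a greatest element in the natural order.

Call $t$ a *weak inverse* of $s$ if $tst=t$. Then $ts$ and $st$ are idempotents, and
$$t=(ts)\,s'\,(st). \tag{2.1}$$

**Lemma 2.1.** *Let $S$ be regular and put $K=K(S)\cup\{1\}\subseteq S^1$. Both $C(S)$ and $K$ contain all weak inverses of their elements. If $t$ is a weak inverse of $s\in S^1$, then $tKs\cup sKt\subseteq K$.*

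*Proof.* Use induction on the construction of an element of $C(S)$ or $K$.

A weak inverse $t$ of an idempotent $e$ is the product of idempotents $(te)(et)$.

If $t$ is a weak inverse of $ab$, then $t=(ta)(bt)$. Here $ta$ is a weak inverse of $b$, and $bt$ is a weak inverse of $a$.

If $t$ is a weak inverse of $c=s'ks$, then $u=sts'$ is a weak inverse of $k$, and $t=(tc)(s'us)(ct)$.

The last assertion follows from (2.1). ∎

In particular, $C(S)$ is regular.

**Lemma 2.2.** *If $S$ is a regular subsemigroup of an almost factorizable semigroup $R$, then $K(S)\subseteq C(R)$.*

*Proof.* Let $s\in S$, and write $s=eg$ with $e\in E(R)$ and $g\in G$. Then $gs'$ is an inverse of $e$, so it lies in $C(R)$. Conjugation by $G$ preserves $C(R)$. Hence, for $c\in C(R)$,
$$s'cs=g^{-1}\big((gs')ce\big)g\in C(R).$$
So $C(R)\cap S$ is a self-conjugate subsemigroup of $S$ containing $E(S)$. ∎

## 3. The construction

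A *sandwich function* for a regular semigroup $S$ is a surjective map $p\colon G\to S^1$, where $G$ is a group and $p(1)=1$. Let $R(p)=G\times S\times G$, with the associative multiplication
$$(g,s,h)(k,t,l)=\big(g,\ s\,p(h^{-1}k)\,t,\ l\big).$$
Identify $s\in S$ with $(1,s,1)$. For $a\in G$ define
$$a(g,s,h)=(ag,s,h),\qquad (g,s,h)a=(g,s,a^{-1}h).$$
These are commuting actions of $G$. For $x,y\in R(p)$ they satisfy
$$a(xy)=(ax)y,\qquad (xa)y=x(ay),\qquad (xy)a=x(ya).$$
Thus $G\sqcup R(p)$ is a monoid with group of units $G$ and ideal $R(p)$. Directly from the multiplication,
$$(g,s,h)\text{ is idempotent}\iff s\,p(h^{-1}g)\,s=s, \tag{3.1}$$
$$(g,s,h)\mathrel{\mathcal R}(k,t,l)\iff g=k\text{ and }s\mathrel{\mathcal R}t, \tag{3.2}$$
and dually for $\mathcal L$.

Call $p$ *graded* if there are subsets $S_g\subseteq S^1$, for $g\in G$, such that:

- **(G1)** $S_gS_h\subseteq S_{gh}$ and $S_1=K(S)\cup\{1\}$;
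- **(G2)** weak inverses of elements of $S_g$ lie in $S_{g^{-1}}$;
- **(G3)** $p(g)\in S_g$.

**Proposition 3.1.** *The semigroup $R=R(p)$ is almost factorizable. If $p$ is graded, then $R$ satisfies parts (2) and (3) of Theorem A, and*
$$C(R)\subseteq\{(g,s,h)\in R: s\in S_{g^{-1}h}\}. \tag{3.3}$$

*Proof.* Given $(g,s,h)$, choose $a\in G$ with $p(a)=s'$. By (3.1), $(g,s,ga^{-1})$ is idempotent. Multiplying it on the right by $ga^{-1}h^{-1}$ gives $(g,s,h)$. So $R$ is almost factorizable. Clearly $SRS=S$.

Suppose $p$ is graded. The right side of (3.3) is a subsemigroup by (G1) and (G3). It contains $E(R)$ by (3.1), (G2) and (G3). This proves (3.3), and hence $C(R)\cap S\subseteq K(S)$. Lemma 2.2 gives equality.

Let $\varepsilon=(g,s,h)$ be idempotent and put $e=ss'$. By (3.2), $\varepsilon$ is $\mathcal R$-related to the idempotent $\eta=(g,e,g)=geg^{-1}$. Let $X$ be $R$ or $C(R)$. The map $x\mapsto x\eta$ is an isomorphism $\varepsilon X\varepsilon\to\eta X\eta$, with inverse $y\mapsto y\varepsilon$. Conjugation by $g$ gives $\eta X\eta\cong eXe$. Finally, $eRe=eSe$ and
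$$eC(R)e=e\big(C(R)\cap S\big)e=eK(S)e.\qquad∎$$

## 4. Proof of Theorem A

### Arbitrary regular semigroups

The next proof adapts the type II construction of Rhodes and Tilson [13]; compare [17].

**Proposition 4.1.** *Every regular semigroup $S$ has a graded sandwich function, with $G$ finite if $S$ is finite.*

*Proof.* Put $K=K(S)\cup\{1\}$. For $x,y\in S^1$, write $x\sim y$ if $xK=yK$. Let $X$ be the set of classes $[x]$. For $s\in S^1$ define a relation on $X$ by
$$\theta_s=\{([x],[xs]): x\mathrel{\mathcal R}xs\}.$$
We compose relations from left to right. If $x\mathrel{\mathcal R}xs$, then $t=(xs)'x$ is a weak inverse of $s$ with $xst=x$. We prove four statements.

(a) *$\theta_s$ is a partial bijection.* Let $x\mathrel{\mathcal R}xs$ and $y\mathrel{\mathcal R}ys$. Choose weak inverses $t,u$ of $s$ with $xst=x$ and $ysu=y$. Let $k\in K$. If $y=xk$, then $ys=xs(tks)\in xsK$ by Lemma 2.1. If $ys=xsk$, then $y=x(sku)\in xK$. By symmetry, $x\sim y$ if and only if $xs\sim ys$.

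(b) *$\theta_{st}\subseteq\theta_s\theta_t$.* Indeed, $x\mathrel{\mathcal R}xst$ implies $x\mathrel{\mathcal R}xs\mathrel{\mathcal R}xst$.

(c) *$\theta_s$ is contained in the identity relation if and only if $s\in K$.* Suppose $s\in K$ and $x\mathrel{\mathcal R}xs$. The weak inverse $t$ above lies in $K$, so $x\sim xs$. Conversely, taking $x=ss'$ gives $s\in ss'K\subseteq K$.

(d) *If $t$ is a weak inverse of $s$, then $\theta_t\subseteq\theta_s^{-1}$.* Let $x\mathrel{\mathcal R}xt$. Since $tst=t$, we have $xt\mathrel{\mathcal R}xts$, so $([xt],[xts])\in\theta_s$. Applying (c) to the idempotent $ts$ gives $[xts]=[x]$.

If $S$ is finite, put $Y=X$. Otherwise choose $Y\supseteq X$ with $|Y|>|S|$. Every $\theta_s$ extends to a permutation $h_s$ of $Y$. For a permutation $h$, put
$$S_h=\{s\in S^1:\theta_s\subseteq h\}.$$
By (b)–(d), these sets satisfy (G1) and (G2). Hence the permutations $h$ with $S_h\neq\varnothing$ form a group $H$.

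Choose a group $Z$, finite if $S$ is, containing distinct non-identity elements $z_s$ for $s\in S$. Put $G=H\times Z$ and $S_{(h,z)}=S_h$. Set $p(1)=1$ and $p(h_s,z_s)=s$. For all other $g$, choose $p(g)\in S_g$ arbitrarily. ∎

Propositions 3.1 and 4.1 prove parts (1)–(3). Part (4) needs a more careful choice of $p$.

### $E$-solid and orthodox semigroups

A *premorphism* from a group $G$ to an inverse monoid $T$ is a map $m$ with
$$m(1)=1,\qquad m(g^{-1})=m(g)^{-1},\qquad m(g)m(h)\le m(gh).$$

**Lemma 4.2.** *Let $(t_a)_{a\in A}$ be a family in an inverse monoid $T$. There are a group $G$, distinct non-identity elements $g_a\in G$, and a premorphism $m\colon G\to T$ with $m(g_a)=t_a$. If $T$ and $A$ are finite, then $G$ can be taken finite.*

*Proof.* In general, take the free group on the $g_a$, and let $m$ evaluate reduced words in $T$. The product $m(g)m(h)$ arises from $m(gh)$ by inserting an idempotent, so $m$ is a premorphism.

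Now let $T$ and $A$ be finite. Let $Q$ be the elementary abelian $2$-group with basis $(q_a)_{a\in A}$. Let $U$ be the inverse submonoid of $T\times Q$ generated by the pairs $(t_a,q_a)$.

Each of these generators is maximal in $U$. Indeed, suppose $(t,q)\in U$ lies above $(t_a,q_a)$. Then $q=q_a$, so a word representing $(t,q)$ involves the generator indexed by $a$ or its inverse. Thus $t\in Tt_aT$. In a faithful representation of $T$ by partial bijections of a finite set, $t$ extends $t_a$ and has rank at most that of $t_a$. Hence $t=t_a$.

By [1], there is a surjective homomorphism $F\to U$ with $F$ a finite $F$-inverse monoid. Let $G$ be the greatest group image of $F$. Sending $g\in G$ to its greatest preimage in $F$, and then into $U$, gives a premorphism $m_0$. Every element of $U$ lies below a value of $m_0$. By maximality, $(t_a,q_a)=m_0(g_a)$ for some $g_a$. The second coordinates show that the $g_a$ are distinct and different from $1$. Let $m$ be the first coordinate of $m_0$. ∎

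Let $S$ be $E$-solid, put $T=(S/\gamma)^1$, and write $s\mapsto\bar s$ for the map $S^1\to T$. Call a sandwich function $p$ *admissible* if $g\mapsto\overline{p(g)}$ is a premorphism.

Admissible functions exist, with $G$ finite if $S$ is. To see this, apply Lemma 4.2 to the family $(\bar s)_{s\in S}$. Set $p(1)=1$ and $p(g_s)=s$, and for other $g$ let $p(g)$ be any preimage of $m(g)$. The following proposition therefore completes the proof of Theorem A.

**Proposition 4.3.** *If $S$ is $E$-solid and $p$ is admissible, then $p$ is graded and $R=R(p)$ is $E$-solid. If $S$ is orthodox, so is $R$.*

*Proof.* Put $m(g)=\overline{p(g)}$ and $S_g=\{s\in S^1:\bar s\le m(g)\}$. Condition (G1) follows from the premorphism inequality and the Hall–Trotter theorem. If $t$ is a weak inverse of $s$, then $\bar t\le\bar s^{-1}$ by (2.1). This gives (G2), and (G3) is clear.

Let $x=(g,s,h)\in C(R)$ and put $u=p(h^{-1}g)$, so that $x^2=(g,sus,h)$. By (3.3), $\bar s\le m(g^{-1}h)=\bar u^{-1}$. Therefore
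$$\bar s\bar u=\bar s\bar s^{-1},\qquad \bar u\bar s=\bar s^{-1}\bar s.$$
So $su$ and $ss'$ lie in the same completely simple $\gamma$-class. In a completely simple semigroup, $a\mathrel{\mathcal R}ab$ for all $a,b$. Hence
$$s\ \mathcal R\ ss'\ \mathcal R\ (ss')(su)=su\ \mathcal R\ (su)(ss')\ \mathcal R\ sus.$$
Dually, $s\mathrel{\mathcal L}sus$. By (3.2) and its dual, $x\mathrel{\mathcal H}x^2$ in $R$, and thus in the regular subsemigroup $C(R)$. So $x$ lies in a subgroup of $C(R)$, and $R$ is $E$-solid.

If $S$ is orthodox, then $su\in K(S)=E(S)$. Since $su\mathrel{\mathcal R}s$, we get $sus=s$. Thus every $x\in C(R)$ is idempotent. ∎

### Proof of the Corollary

Take $R$ and $G$ from Theorem A, and let $G$ act on $C=C(R)$ by ${}^gc=gcg^{-1}$. The map
$$\pi\colon C\rtimes G\to R,\qquad (c,g)\mapsto cg,$$
is a surjective homomorphism. It is injective on $C\times\{1\}$, which contains all the idempotents. This proves (1).

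For (2), it suffices to show that $\pi^{-1}(S)$ is regular. Suppose $s=cg\in S$. Then $gs'$ is an inverse of $c$. By Lemma 2.1, it lies in $C$, as does its conjugate $s'g$. So $(s'g,g^{-1})\in\pi^{-1}(S)$, and
$$(c,g)(s'g,g^{-1})(c,g)=(ss'c,g)=(c,g).$$
Parts (3) and (4) follow from Theorem A. ∎

## 5. Proof of Theorem B

Let $S$ be orthodox. Call a sandwich function $p\colon G\to S^1$ *geodesic* if:

- $G$ is free on a set $A$;
- $p(a)$ and $p(a^{-1})$ are mutually inverse elements of $S$ for each $a\in A$;
- $p(a_1\cdots a_n)=p(a_1)\cdots p(a_n)$ for every reduced word $a_1\cdots a_n$.

Such functions exist: take $A=S$. They are admissible, as in the first paragraph of the proof of Lemma 4.2. A geodesic function for $S$ induces one for every quotient of $S$.

Fix a geodesic $p$. Put $R=R(p)$, $B=E(S)$ and $N=E(R)$. By Propositions 3.1 and 4.3, $N$ is a band, and each of its local submonoids is isomorphic to one of $B$.

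A band is *left regular* if it satisfies $efe=ef$. Equivalently, it has no two distinct $\mathcal R$-related elements.

**Lemma 5.1.** *If $B$ is left regular and $x\mathrel{\mathcal R}y$ in $N$, then $xz=yz$ for all $z\in R$.*

*Proof.* For $s\in S^1$, let $s^+$ be the unique idempotent $\mathcal R$-related to $s$. For an idempotent $e$, left regularity gives $ses's=s(s's)e(s's)=se$. So $ses'$ is an idempotent $\mathcal R$-related to $se$, and
$$se=(se)^+s. \tag{5.1}$$

Given $g,h\in G$, write $g=ab$ and $h=b^{-1}c$, where the words $ab$, $b^{-1}c$ and $ac$ are reduced. Since $S$ is orthodox, $p(b^{-1})$ is an inverse of $p(b)$. Therefore $p(g)p(h)=p(a)p(b)^+p(c)$. As $p(a)p(b)^+\mathrel{\mathcal R}p(g)$, equation (5.1) yields
$$p(g)p(h)=p(g)^+p(gh). \tag{5.2}$$

Let $x=(g,s,h)\in N$ and $u=p(h^{-1}g)$. Then $sus=s$, so $su=s^+$. The idempotent $us$ satisfies $u^+(us)=us$, and left regularity gives $(us)u^+=us$. Multiplying by $s$ on the left gives $su^+=s$. Hence, by (5.2), for every $k\in G$,
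$$s\,p(h^{-1}k)=s\,u^+p(h^{-1}k)=s\,u\,p(g^{-1}k)=s^+p(g^{-1}k).$$
Thus $x(k,r,l)=(g,\ s^+p(g^{-1}k)r,\ l)$. By (3.2), this depends only on the $\mathcal R$-class of $x$. ∎

For nonempty words $u,v$, say that a band *satisfies $u\mathrel{\mathcal R}v$* if their values are $\mathcal R$-related under every substitution.

**Lemma 5.2.** *If $u,v$ have the same first letter and $B$ satisfies $u\mathrel{\mathcal R}v$, then so does $N$. Dually, if they have the same last letter and $B$ satisfies $u\mathrel{\mathcal L}v$, then so does $N$.*

*Proof.* We prove both statements, for all $S$ and all geodesic $p$, by induction on the number of letters involved. The case of one letter is trivial. The construction is left–right symmetric, so it suffices to give the step for $\mathcal R$.

Let $x$ be the common first letter. Under any substitution in $N$, we have $u\mathrel{\mathcal R}ux$ and $v\mathrel{\mathcal R}vx$, and both $ux$ and $vx$ lie in $xNx$.

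*Case 1: some letter occurs in only one of $u,v$.* Substitute $f\in eBe$ for this letter and $e\in B$ for the others. We obtain $f\mathrel{\mathcal R}e$, so $f=e$. Thus the local submonoids of $B$, and hence those of $N$, are trivial. So $ux=vx$ in $N$.

*Case 2: the same letters occur, but their first occurrences are in different orders.* Choose two letters whose order differs. Substitute $f_1,f_2\in eBe$ for them and $e$ for the others. We obtain $f_1f_2\mathrel{\mathcal R}f_2f_1$. Hence $\mathcal J=\mathcal R$ in every local submonoid of $B$, and so in every local submonoid of $N$. The words $ux,vx$ contain the same letters, so their values are $\mathcal J$-related in $xNx$. They are therefore $\mathcal R$-related.

*Case 3: the same letters occur, with first occurrences in the same order.* Let $z$ be the last letter to appear. Let $u_0,v_0$ be the prefixes of $u,v$ preceding its first occurrence. Every band satisfies $u\mathrel{\mathcal R}u_0z$ and $v\mathrel{\mathcal R}v_0z$. So $B$ satisfies $u_0z\mathrel{\mathcal R}v_0z$, and we must show that $N$ does.

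Define a congruence $\kappa$ on $S$ by
$$s\mathrel\kappa t\iff sr\mathrel{\mathcal R}tr\ \text{ for all }r\in S.$$
Let $B_0$ and $N_0$ be the bands corresponding to $B$ and $N$ for $S/\kappa$ and the induced geodesic function. Every $\mathcal R$-class of $S$ contains an idempotent, and $z$ does not occur in $u_0$ or $v_0$. Hence $B_0$ satisfies $u_0=v_0$. By induction, $N_0$ satisfies $u_0\mathrel{\mathcal R}v_0$.

We claim that $N_0$ satisfies $u_0z=v_0z$. If $u_0,v_0$ have the same last letter, induction also gives $u_0\mathrel{\mathcal L}v_0$, so $u_0=v_0$ holds in $N_0$. If their last letters differ, then $B_0$ contains no two-element right zero semigroup. It is therefore left regular, and Lemma 5.1 proves the claim.

Now fix a substitution in $N$, with $z\mapsto(k,r,l)$. By the claim, the values of $u_0z$ and $v_0z$ have the form $(g,s,l)$ and $(g,t,l)$ with $s\mathrel\kappa t$. Both are fixed by right multiplication by $(k,r,l)$. Hence
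$$s=s\,p(l^{-1}k)r\ \ \mathcal R\ \ t\,p(l^{-1}k)r=t,$$
and (3.2) finishes the proof. ∎

*Proof of Theorem B.* By Lemma 5.2, $N$ satisfies every identity of $B$ whose two sides have the same first letter and the same last letter.

Suppose $B$ is neither left nor right regular. Then it contains nontrivial left zero and right zero semigroups. All its identities therefore have this form, and $R$ is the required semigroup.

Suppose $B$ is left regular but not right regular. Define $x\mathrel\psi y$ on $R$ if $xr=yr$ for all $r\in R$. Together with equality on $G$, this is a congruence on $G\sqcup R$. So $R/\psi$ is almost factorizable and orthodox.

If $s,t\in S$ and $s\mathrel\psi t$, then $s=t(s's)$ and $t=s(t't)$. Thus $s\mathrel{\mathcal R}t$, and (5.1) gives $s=s^+t=t$. So $S$ embeds in $R/\psi$.

The two sides of any identity $u=v$ of $B$ have the same first letter. Hence $N$ satisfies $uz=vz$, where $z$ is a new letter. Since $r=(rr')r$ for $r\in R$, the band of $R/\psi$ satisfies $u=v$.

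The case where $B$ is right regular but not left regular is dual.

Finally, suppose $B$ is a semilattice. Define $x\mathrel\psi y$ if $axb=ayb$ for all $a,b\in R$. For $s,t\in S$, this implies $s\le t\le s$, so $S$ embeds in $R/\psi$. For each identity $u=v$ of $B$, the band $N$ satisfies $yuz=yvz$ with new letters $y,z$. We conclude as before. ∎

## 6. Proof of Theorem C

Let an inverse semigroup $T$ act on the left of a semigroup $W$ by endomorphisms. The $\lambda$-semidirect product $W*_\lambda T$ consists of the pairs $(a,t)$ with ${}^{tt^{-1}}a=a$, with multiplication
$$(a,t)(b,u)=\big({}^{(tu)(tu)^{-1}}a\cdot{}^tb,\ tu\big).$$
An embedding of $(S,\rho)$ is an embedding of $S$ whose second coordinate has kernel $\rho$.

Given $\Lambda_v\times I_v$ matrices $P_v$ over a group $G$, for $v\in\Omega$, put $I=\bigsqcup I_v$ and $\Lambda=\bigsqcup\Lambda_v$. Let $D$ be the Rees matrix semigroup with zero whose matrix has diagonal blocks $P_v$ and zeros elsewhere. Put $D_{vw}=I_v\times G\times\Lambda_w$.

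Call $D$ a *$\mathbf V$-block semigroup* if every $D_{vv}$ lies in $\mathbf V$. A *representation* of $D$ is a map from $D\setminus\{0\}$ to a member of $\mathbf V$ that preserves nonzero products and is injective on each $D_{vw}$.

The next lemma is in the spirit of the criterion of Kuřil and Szendrei [8]. The triples in its proof are the "stable arrows" of [5].

**Lemma 6.1.** *$\mathbf V$ has the embedding property if and only if every $\mathbf V$-block semigroup has a representation.*

*Proof.* Assume the embedding property. A $\mathbf V$-block semigroup $D$ is $E$-solid and locally inverse. It maps onto the Brandt semigroup $T=(\Omega\times\Omega)\cup\{0\}$, with idempotent classes $D_{vv}$ and $\{0\}$. Embed this extension in $W*_\lambda T$ with $W\in\mathbf V$. After composing the action with an injective endomorphism of $T$, we may assume that $s\in D_{vw}$ maps to $(a_s,(v,w))$.

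Fix $o\in\Omega$ and put $f(s)={}^{(o,v)}a_s$. The multiplication rule shows that $f$ preserves nonzero products. It is injective on $D_{vw}$ because $a_s={}^{(v,o)}f(s)$.

Conversely, assume that representations exist. Let $(S,\rho)$ be as in the embedding property, put $T=S/\rho$, and write $\bar s=s\rho$. We use two known facts. The natural order of a locally inverse semigroup is compatible with multiplication. Also, for each $\beta\le\bar s$ there is a unique element $s|_\beta\le s$ in the class $\beta$ [5, Lemma 4.1].

For an $\mathcal R$-class $\Omega$ of $T$, put
$$D^\Omega=\{(\alpha,s,\beta)\in\Omega\times S\times\Omega:\ \bar s=\alpha^{-1}\beta\}\cup\{0\}.$$
Set $(\alpha,s,\beta)(\beta,r,\delta)=(\alpha,sr,\delta)$, with all other products zero. This semigroup is regular, and all pairs $\alpha,\beta$ occur. For each $\alpha$, the triples $(\alpha,s,\alpha)$ form a completely simple semigroup in $\mathbf V$. It follows that $D^\Omega$ is $0$-simple and that its nonzero idempotents are primitive. By Rees's theorem it is a $\mathbf V$-block semigroup, with blocks indexed by $\Omega$.

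Choose a representation of each $D^\Omega$. Each target embeds in the direct product $W_0\in\mathbf V$ of all the targets, by fixing idempotents in the other coordinates. So we may regard the representations as one map $f$ into $W_0$.

Let $W=W_0^T$, with action $({}^tF)(\alpha)=F(\alpha t)$. For $s\in S$ with $\bar s=t$, define
$$F_s(\alpha)=f\big(\alpha tt^{-1},\ s|_{\alpha^{-1}\alpha t},\ \alpha t\big).$$
Then ${}^{tt^{-1}}F_s=F_s$, so $(F_s,t)\in W*_\lambda T$.

Let $\bar r=u$ and put $\beta=\alpha(tu)(tu)^{-1}$. The triples defining $F_s(\beta)$ and $F_r(\alpha t)$ have a nonzero product, since $\beta t=\alpha tuu^{-1}$. This product is $(\beta,c,\alpha tu)$, where $c\le sr$ and $\bar c=\alpha^{-1}\alpha tu$. By uniqueness, it is the triple defining $F_{sr}(\alpha)$. Hence
$$F_s(\beta)\,F_r(\alpha t)=F_{sr}(\alpha),$$
which says that $s\mapsto(F_s,\bar s)$ is a homomorphism. It is injective because $F_s(tt^{-1})=f(tt^{-1},s,t)$. ∎

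### The criterion

Suppose $\mathbf V$ does not contain all rectangular bands. Say it contains no nontrivial right zero semigroup; the other case is dual. Then each $\Lambda_v$ is a singleton, and we can normalize every $P_v$ to have all entries $1$. If $\mathbf V$ contains the left zero semigroups, then $(i,g,\lambda)\mapsto(i,g)$ is a representation in the left group $I\times G$. Otherwise each $I_v$ is also a singleton, and $(i,g,\lambda)\mapsto g$ is a representation.

Now suppose $\mathbf V$ contains all rectangular bands. If $(*)$ holds, the inclusion $D\setminus\{0\}\subseteq\mathcal M(H;P)$ is a representation.

Conversely, let $f$ be a representation of $D$ in $W\in\mathbf V$. Fix $i_0,\lambda_0$ in one block, with matrix entry $q$. The map $\theta(g)=f(i_0,gq^{-1},\lambda_0)$ embeds $G$ in the group $H=\theta(1)W\theta(1)$. Put
$$x_i=f(i,q^{-1},\lambda_0),\qquad y_\lambda=f(i_0,1,\lambda),\qquad P=(y_\lambda x_i).$$
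Then $P$ is a matrix over $H$ with diagonal blocks $\theta(P_v)$. The map
$$(i,h,\lambda)\mapsto\big(x_ihy_\lambda,\ (i,\lambda)\big)$$
embeds $\mathcal M(H;P)$ in the product of $W$ and the rectangular band $I\times\Lambda$. Hence $(*)$ holds.

### Positive cases

Let $\mathbf V$ consist of all completely simple semigroups with subgroups in a given group variety. Take $H=G$ and fill the remaining entries of $P$ with $1$. This includes the main theorem of [5]. The proof of Lemma 6.1 also gives a finite $W$ when $S$ is finite.

Next let $\mathbf V$ contain the rectangular bands and be *central*, meaning that normalized sandwich matrices of its members have central entries. Normalize each $P_v$ to have a row and a column of ones; this does not affect $(*)$. Its entries generate a central subgroup $Z_v$ of $G$. Again fill the remaining entries of $P$ with $1$.

Let $Q_v$ be the $\Lambda\times I$ matrix equal to $P_v$ on block $v$ and to $1$ elsewhere. It arises from $P_v$ by repeating a row and a column. So $\mathcal M(Z_v;Q_v)$ embeds in $\mathcal M(G;P_v)\times(I\times\Lambda)$ and lies in $\mathbf V$. The Rees matrix semigroup over $G\times\bigoplus_vZ_v$ with matrix $(1,(Q_v)_v)$ embeds in $G\times\prod_v\mathcal M(Z_v;Q_v)$. Multiplying the group coordinates maps it homomorphically onto $\mathcal M(G;P)$. Thus $(*)$ holds.

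In particular, every variety with abelian subgroups has the embedding property.

### A negative case

Let $G$ be the dihedral group of order $8$, generated by noncommuting involutions $a,b$. Put
$$P_1=\begin{pmatrix}1&1\\1&a\end{pmatrix},\qquad P_2=\begin{pmatrix}1&1\\1&b\end{pmatrix}.$$
Let $\mathbf V$ be generated by the $32$-element semigroup $\mathcal M(G;P_1)\cong\mathcal M(G;P_2)$. It contains all rectangular bands. In every member of $\mathbf V$, subgroups are nilpotent of class at most $2$, and $ef_1e$ commutes with $ef_2e$ for all idempotents $e,f_1,f_2$. Indeed, both conditions are expressed by identities and hold in the generator.

Suppose $H$ and $P$ are as in $(*)$. Normalize $P$ to a matrix $q_{\lambda i}=u_\lambda p_{\lambda i}w_i$ whose first row and column consist of ones. We can take $u_1=u_2=w_1=w_2=1$, so $q_{22}=a$.

For the idempotents $e=(1,1,1)$ and $f=(i,q_{\lambda i}^{-1},\lambda)$ we have $efe=(1,q_{\lambda i}^{-1},1)$. Hence all the $q_{\lambda i}$ commute. But
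$$q_{33}^{-1}q_{34}\,q_{44}^{-1}q_{43}=w_3^{-1}bw_3.$$
So $a$ commutes with a conjugate of $b$. Since $H$ has class at most $2$, this conjugate is $b$ times a central element. Thus $ab=ba$, a contradiction. This completes the proof of Theorem C. ∎

## 7. Remarks

**$\lambda$-semidirect products do not suffice for all $E$-solid semigroups.** Consider transformations of $\{0,1,2\}$, acting on the right. Let $a$ send $1$ to $2$, let $a'$ send $2$ to $1$, and let both send all other points to $0$. Together with the constants $z_0,z_1,z_2$, they generate an orthodox semigroup of order $7$.

Suppose it embeds in $W*_\lambda T$, with $W$ completely regular and $T$ inverse. The $z_i$ are $\mathcal R$-related idempotents, so they map to pairs $(k_i,e)$ with a common $e$. If $a\mapsto(k,t)$ and $c={}^ek$, then $k_1c=k_2$ and $k_2c=k_0=k_0c$. Hence $k_1c^2=k_0c^2$. As $c$ lies in a subgroup, $k_1c=k_0c$. So $k_2=k_0$, a contradiction. An extension of [5] to all $E$-solid semigroups must therefore take a different form, such as the Corollary.

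**The finite case needs the strength of [1].** Let $S$ be a finite inverse monoid with identity $e$, and let $G\sqcup R$ be any monoid as in Theorem A. Passing to its greatest inverse image shows that $g\mapsto ege$ is a premorphism $G\to S$, and that every element of $S$ lies below one of its values. Then $\{(s,g):s\le ege\}$ is a finite $F$-inverse cover of $S$.

**An open question.** Theorem B uses a free group. For finite orthodox $S$, Theorem A gives a finite band whose *local submonoids* satisfy the identities of $E(S)$. I have not determined whether finiteness and the exact band variety can always be preserved together.
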